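\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\glob}{glob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mog}{mog}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Counting fixed points to all orders]{Counting fixed points in coverings of closed 2-orbifolds to all orders via cluster expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

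\begin{abstract}
Let $\Gamma$ be the fundamental group of a closed hyperbolic 2-orbifold, or any free product of such groups, finite groups and free groups. We describe the whole asymptotic expansion of the expected number of points fixed by a finitely generated subgroup $\Lambda$ in a uniformly random action of $\Gamma$ on $n$ points. It is a sum over the algebraic extensions $J$ of $\Lambda$, in which $J$ contributes a series that begins with $n^{\chi(J)}$ and does not depend on $\Gamma$. This refines the leading-order theorem of Klukowski (2026), gives the exact order and constant of the second term, and proves a conjecture of Puder and Zimhoni (2024). We also show that the leading-order theorem is false for groups with reflections.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A cocompact non-Euclidean crystallographic (NEC) group is a discrete group of isometries of $\mathbb{H}^2$ with compact quotient. When such a group $\Gamma$ contains no reflections, a uniformly random $\phi\in\Hom(\Gamma,S_n)$ describes a random degree-$n$ covering of the closed orbifold $\mathbb{H}^2/\Gamma$. Its local geometry is recorded by the sets $\fix_\Lambda(\phi)\subseteq[n]$ of points fixed by f.g. (finitely generated) subgroups $\Lambda\le\Gamma$. Write $\E_n$ for the expectation over $\phi$. Extending work of Magee and Puder \cite{MP23} on orientable surfaces, Klukowski \cite[Theorem 1.2]{Klu26} proved that
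\begin{equation}\label{eq:leading}
\E_n[\#\fix_\Lambda(\phi)]=\#\mog(\Lambda)\cdot n^{\chi_{\max}(\Lambda)}\cdot(1+o(1)).
\end{equation}
Here $\chi_{\max}(\Lambda)$ is the largest Euler characteristic of a f.g. overgroup of $\Lambda$, and $\mog(\Lambda)$ is the set of overgroups attaining it. An asymptotic expansion is known to exist \cite[Remark 1.4]{Klu26}, but its later terms have had no group-theoretic description. For an element of a surface group that is not a proper power, \eqref{eq:leading} says that the expectation tends to 1, and even the rate of convergence has remained open \cite[\S1.2]{Cas26}.

The purpose of this article is to account for the rest of the expansion. We work in a class of groups that is closed under taking f.g. subgroups and free products.

\begin{definition}
A group is \emph{admissible} if it is a free product of finitely many groups, each of which is finite, infinite cyclic, or a cocompact NEC group without reflections. A f.g. group $J\ge\Lambda$ is an \emph{algebraic extension} of $\Lambda$ if no proper free factor of $J$ contains $\Lambda$.
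\end{definition}

We write $\chi$ for the rational Euler characteristic. It equals $1/\#G$ for a finite group $G$, zero for $\mathbb{Z}$, and the orbifold Euler characteristic for an NEC group, and it satisfies $\chi(A*B)=\chi(A)+\chi(B)-1$. Let $M$ be the least common multiple of the orders of finite subgroups of $\Gamma$, and let $\K=\mathbb{Q}((n^{-1/M}))$ be the field of formal Laurent series in $n^{-1/M}$. The \emph{degree} of a series is its largest exponent of $n$. A family of series is \emph{summable} if, for every $K$, only finitely many members have degree at least $-K$. We write $f\approx F$ when the series $F$ is the asymptotic expansion of the sequence $f(n)$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be admissible and let $\Lambda\le\Gamma$ be f.g. For every $K$, only finitely many algebraic extensions $J\le\Gamma$ of $\Lambda$ have $\chi(J)\ge-K$. To each algebraic extension is attached a series
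\begin{equation*}
R_{\Lambda,J}=n^{\chi(J)}\left(1+a_1n^{-1/M}+a_2n^{-2/M}+\cdots\right)\in\K,
\end{equation*}
depending only on the isomorphism type of the pair $\Lambda\le J$, such that
\begin{equation*}
\E_n[\#\fix_\Lambda(\phi)]\approx\sum_{J\le\Gamma\text{ algebraic over }\Lambda}R_{\Lambda,J}.
\end{equation*}
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{ssec:pf_main}. Members of $\mog(\Lambda)$ are algebraic extensions, so \eqref{eq:leading} is its leading term. Our proof does not use \eqref{eq:leading}.

All the series begin with a positive coefficient, so any one of them can be subtracted without losing control of the remainder. Put
\begin{equation*}
h_n(\Lambda)=\#\Hom(\Lambda,S_n),\qquad\glob_n(\Lambda)=n\,\frac{h_{n-1}(\Lambda)}{h_n(\Lambda)}.
\end{equation*}
The latter is the expected number of global fixed points in a random action of $\Lambda$ itself. If $\Lambda$ is a free factor of $\Gamma$, it equals $\E_n[\#\fix_\Lambda(\phi)]$. Otherwise, consider the f.g. overgroups of $\Lambda$ of which $\Lambda$ is not a free factor. Let $\chi_{\crit}(\Lambda)$ be their largest Euler characteristic, and let $\crit(\Lambda)$ be the set of those attaining it.

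\begin{corollary}\label{cor:second}
If $\Gamma$ is admissible and the f.g. subgroup $\Lambda$ is not a free factor of it, then $\crit(\Lambda)$ is finite and non-empty, and
\begin{equation*}
\E_n[\#\fix_\Lambda(\phi)]=\glob_n(\Lambda)+\#\crit(\Lambda)\cdot n^{\chi_{\crit}(\Lambda)}\cdot\left(1+O(n^{-1/M})\right).
\end{equation*}
In particular, if $\Lambda=\langle\gamma\rangle$ is infinite cyclic, then
\begin{equation}\label{eq:PZ}
\E_n[\#\fix_\gamma(\phi)]=1+\#\crit(\Lambda)\cdot n^{\chi_{\crit}(\Lambda)}\cdot\left(1+O(n^{-1/M})\right).
\end{equation}
\end{corollary}

For free groups this is the theorem of Puder and Parzanchevski \cite{PP15}. For free products of finite, free and orientable surface groups, it proves the conjecture of Puder and Zimhoni \cite[\S7]{PZ24} on the second term. When $\Gamma$ is a cocompact NEC group it is freely indecomposable, so $\chi_{\crit}(\langle\gamma\rangle)\ge\chi(\Gamma)$. Hence the expectation in \eqref{eq:PZ} exceeds 1 by at least $n^{\chi(\Gamma)}(1+o(1))$, for every $\gamma$ of infinite order.

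\begin{remark}
Joint moments are covered as well. Indeed, $\E_n[\#\fix_{\Lambda_1}\cdot\#\fix_{\Lambda_2}]$ is $n$ times the expected number of fixed points of $\langle\Lambda_1,s\Lambda_2s^{-1}\rangle$ in a random action of the admissible group $\Gamma*\langle s\rangle$, and similarly for more factors.
\end{remark}

It is natural to ask whether reflections can be allowed. They cannot, even at leading order.

\begin{proposition}\label{prop:mirror}
Let
\begin{equation*}
\Gamma=\left\langle a_1,b_1,a_2,b_2,c\ \middle|\ c^2,\ \big[c,[a_1,b_1][a_2,b_2]\big]\right\rangle
\end{equation*}
be the NEC group of a genus 2 surface with one mirror boundary. Then $\#\fix_c(\phi)/n$ converges in law to the uniform distribution on $[0,1]$. In particular $\E_n[\#\fix_c(\phi)]\sim n/2$, whereas \eqref{eq:leading} predicts $n^{1/2}$.
\end{proposition}

The proof is in Section~\ref{ssec:pf_mirror}. We do not obtain a corrected formula for general groups with reflections.

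\subsection{Motivation and related work}

The closest earlier results are \cite{Klu26}, which gives the first term for closed orbifolds, and \cite{PP15}, which treats free groups.

\subsubsection{Word measures}

The idea of fixing $\Lambda$, letting the ambient group vary, and applying M\"obius inversion on the poset of overgroups comes from \cite{PP15}; see also \cite{HP23}. For free groups, our $R_{\Lambda,J}$ is their ``right derivation''. Their argument rests on an exact rational formula and on the finiteness of the set of quotients of a core graph. Neither is available for closed orbifolds, where every finite-index overgroup of a non-trivial $\Lambda$ is an algebraic extension. For free products, leading terms and the existence of expansions were obtained in \cite{PZ24}, building on M\"uller's work on finite groups \cite{Mul97}.

\subsubsection{Random coverings}

Expanding the surface relation in characters of $S_n$, and discarding the large representations, is the method of \cite{MP23,MPvH25,Cas26}. Our Section~\ref{sec:asymptotics} follows its orbifold version in \cite{Klu26}, including the cutting along edges and the division into long, tall and thick Young diagrams. Those works go on to bound the remaining terms through the shape of the boundary of a subcomplex or the choice of a shortest word. Here the remaining terms are reorganised into a Mayer cluster expansion that is compatible with passing to coverings. The cancellations then follow from M\"obius inversion.

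\subsubsection{Spectral geometry}

Expansions that are uniform in the word length lead to optimal spectral gaps, for surface groups in \cite{MPvH25} and for free products of finite groups in \cite{BJ26}. Our results concern a fixed $\Lambda$, and we claim no such uniformity.

\subsection{Overview and organisation}

Section~\ref{sec:setup} sets up a combinatorial model for $\Gamma$ and its subgroups. In Section~\ref{sec:master} we state the master Theorem~\ref{thm:master}, which distributes the expected number of embeddings of a complex among overgroups, and we deduce Theorem~\ref{thm:main} from it.

Section~\ref{sec:rep} collects facts about $S_n$ and introduces a formal deformation $\Delta_t$ of the delta function at the identity. In Section~\ref{sec:formula} we impose the relations of $\Gamma$ through $\Delta_t$ and obtain a sum over connected diagrams. The weight of a diagram is the same in every covering to which it lifts, and its degree is at most the Euler characteristic of the subgroup it generates. Section~\ref{sec:asymptotics} shows that setting $t=1$ gives the true expansion, and completes the proof of the master theorem. Section~\ref{sec:filling} contains the topological input, and Section~\ref{sec:aux} the deferred proofs.

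\subsection{Notation}\mbox{}

\smallskip
\noindent
\begin{tabular}{rl}
$[n]$, $n^{\underline{d}}$&$\{1,\dots,n\}$ and $n(n-1)\cdots(n-d+1)$\\
$\Sigma$, $\Sigma_J$&the base complex and its covering with group $J$ (Section~\ref{sec:setup})\\
$G_c$&the finite group carried by a cell $c$\\
$\Gamma_Z$&the image of $\pi_1Z$ in $\Gamma$\\
$L_U(T)$, $L_J(T)$&expected numbers of embeddings (Section~\ref{ssec:emb})\\
$T_U$, $T_J$&fillings of $T$ (Proposition~\ref{prop:filling})\\
$\chi_\lambda$, $d_\lambda$&character and dimension of the representation $\lambda$ of $S_n$\\
$\mu[n]$&the partition $\mu$ placed below a row of length $n-|\mu|$
\end{tabular}

\section{Setup: admissible groups and immersed complexes}\label{sec:setup}

Fix an admissible group $\Gamma$ with a free product decomposition. Its f.g. subgroups are admissible, by Kurosh's theorem and the classification of subgroups of NEC groups. A non-trivial admissible group has $\chi\le\frac12$, so passing to a proper free factor strictly increases $\chi$. By Grushko's theorem, every f.g. overgroup of $\Lambda$ has a free factor that is an algebraic extension of $\Lambda$.

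We realise $\Gamma$ as the fundamental group of a graph of finite groups $\Sigma$ with faces attached. There is a central vertex $o$. A factor $\mathbb{Z}$ contributes a loop at $o$. A finite factor contributes a vertex carrying that group, joined to $o$ by an edge. An NEC factor has a standard presentation with relators $x_j^{m_j}$ and
\begin{equation*}
r=\prod_i[a_i,b_i]\prod_jx_j\qquad\text{or}\qquad r=\prod_ia_i^2\prod_jx_j.
\end{equation*}
It contributes a loop for each $a_i$ and $b_i$, a \emph{cone vertex} with group $\langle x_j\rangle$ joined to $o$ by an edge for each $j$, and a face attached along $r$. The letter $x_j$ is read by crossing to the cone vertex, applying $x_j$, and crossing back. These cells form a cell structure on the orbifold of the factor, and each of their edges occurs twice in $r$. We write $G_c$ for the group of a cell $c$; it is trivial for $o$, for edges and for faces. Edges are oriented away from $o$.

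\subsection{Immersed complexes}

The following is a variant of the sub-covers of \cite{PZ24} and the immersed complexes of \cite{Klu26}.

\begin{definition}
A \emph{complex} $Z$ consists of
\begin{itemize}
\item a $G_v$-set $Z_v$ for each vertex $v$ of $\Sigma$, whose elements are called \emph{points};
\item a set $Z_e$ with injections $Z_e\to Z_o$ and $Z_e\to Z_v$, for each edge $e$ from $o$ to $v$;
\item for each face $f$, a set $Z_f\subseteq Z_o$ of points at which the relator of $f$ can be read and traces a closed path.
\end{itemize}
A \emph{morphism} is a family of equivariant maps $Z_c\to Z'_c$ respecting these data.
\end{definition}

The $G_c$-orbits in the sets $Z_c$ are the vertices, edges and faces of $Z$. For finite $Z$ we put
\begin{equation*}
|Z|=\sum_c\#Z_c,\qquad\chi(Z)=\sum_c(-1)^{\dim c}\,\frac{\#Z_c}{\#G_c}.
\end{equation*}
A \emph{path} is a sequence of steps, each crossing an edge or applying an element of some $G_v$. Its length is the number of edges crossed. It is determined by its first point and its label in $\Sigma$. A connected complex with a base point in $Z_o$ has a fundamental group $\pi_1Z$, that of the underlying graph of groups with faces attached. We denote its image in $\Gamma$ by $\Gamma_Z$. There is at most one based morphism from a connected complex to a given complex.

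A $\Gamma$-set $X$ defines a covering of $\Sigma$ with $Z_c=X$ for all $c$. The cosets of $J\le\Gamma$ give the based covering $\Sigma_J$, and a connected based $Z$ maps to $\Sigma_J$ exactly when $\Gamma_Z\le J$.

An edge of $Z$ lying over an NEC factor has two \emph{sides}, one for each occurrence in the relator, and each side is covered by at most one face. The edge is \emph{free} if exactly one side is covered. A \emph{collapse} deletes a face together with one of its free edges. It preserves connectedness, $\pi_1$ and $\chi$. A \emph{sheet} is a class of faces under the equivalence relation generated by sharing an edge, and it is \emph{closed} if it has no free edge. A closed sheet covers all corners of its relator at each of its vertices, so with its edges and vertices it is a covering of one of the orbifolds.

\begin{lemma}\label{lem:structure}
If $Z$ is finite and connected, then $\pi_1Z$ is a free product of a free group and of admissible groups that inject into $\Gamma$. Moreover $\chi(\pi_1Z)=\chi(Z)$.
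\end{lemma}
\begin{proof}
Collapse for as long as possible. The remaining faces form closed sheets, which meet each other only at points of $Z_o$. So $\pi_1Z$ is the free product of a free group, the groups of these sheets, and the groups of the vertices outside them. The Euler characteristics add up accordingly.
\end{proof}

\subsection{Embeddings}\label{ssec:emb}

From now on $T$ is a finite connected based complex without faces. Let $T\to U$ be a based morphism, where $U$ is connected and $\pi_1U$ is f.g. A uniformly random homomorphism $\pi_1U\to S_n$ defines a degree-$n$ covering $X\to U$. Let $\emb(T)$ be the number of injective morphisms $T\to X$ that lift $T\to U$, and let $L_U(T)$ be its expectation. We abbreviate $L_J=L_{\Sigma_J}$. The value $L_U(T)$ does not change if $U$ is replaced with a subcomplex that contains the image of $T$ and whose fundamental group is a free factor of $\pi_1U$.

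\section{Master counting theorem}\label{sec:master}

The following result is proved in Section~\ref{ssec:pf_master}.

\begin{theorem}\label{thm:master}
There is a summable family of series $C_N(T)\in\K$, indexed by the f.g. subgroups $N$ with $\Gamma_T\le N\le\Gamma$, with the following properties.
\begin{enumerate}
\item\label{m:sum} For every f.g. $J\ge\Gamma_T$ we have $L_J(T)\approx\sum_{N\le J}C_N(T)$.
\item\label{m:deg} The degree of $C_N(T)$ is at most $\chi(N)$.
\item\label{m:eq} If it equals $\chi(N)$, then $T$ is a subcomplex of a finite connected complex $Z$ such that $\pi_1Z$ maps isomorphically onto a free factor of $N$.
\end{enumerate}
\end{theorem}

We need three more tools. The first, proved in Section~\ref{sec:filling}, fills in the parts of a complex that are enclosed by the image of $T$.

\begin{proposition}\label{prop:filling}
To each based morphism $T\to U$ with $U$ connected one can assign a finite connected subcomplex $T_U\subseteq U$, containing the image of $T$, with the following properties.
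\begin{enumerate}
\item\label{f:funct} A based morphism $U\to U'$ maps $T_U$ into $T_{U'}$, and $T_{T_U}=T_U$.
\item\label{f:collapse} If $U$ is finite, then after collapses that do not affect $T_U$, every face outside $T_U$ lies in a closed sheet meeting $T_U$ only at points of $U_o$. In particular, $\pi_1T_U$ is a free factor of $\pi_1U$.
\item\label{f:cover} For f.g. $J\ge\Gamma_T$ put $T_J=T_{\Sigma_J}$. Then $\pi_1T_J$ maps isomorphically onto a free factor $J^\circ$ of $J$.
\item\label{f:size} $|T_U|\le C\cdot(|T|+\max\{0,-\chi(T_U)\})$, where $C$ depends only on $\Sigma$.
\end{enumerate}
\end{proposition}

Items \ref{f:cover} and \ref{f:size}, with Lemma~\ref{lem:structure}, show that
\begin{equation}\label{eq:finite}
\{J\ge\Gamma_T\text{ f.g.}\mid J^\circ=J,\ \chi(J)\ge-K\}\quad\text{is finite for every }K.
\end{equation}

The second tool is the form of M\"obius inversion that we use.

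\begin{lemma}\label{lem:inversion}
Let $(c_N)$ be a finitely supported family of numbers indexed by the f.g. overgroups of a subgroup $H$, and put $f(J)=\sum_{N\le J}c_N$.
\begin{enumerate}
\item The values of $f$ on subgroups of $N$ determine $c_N$.
\item Let $\mathcal{S}$ be a set of overgroups. Suppose that every $N\notin\mathcal{S}$ has a proper f.g. subgroup $N'\ge H$ with $f(N')=f(N)$, which contains all members of $\mathcal{S}$ lying in $N$. Then $c_N=0$ for $N\notin\mathcal{S}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, look at a minimal subgroup where two families differ. For the second, a minimal $N\notin\mathcal{S}$ with $c_N\ne0$ would satisfy $c_N=f(N)-f(N')=0$.
\end{proof}

The third follows from known subgroup growth asymptotics \cite{Mul97,LS04,MSP07}. It is also derived in Section~\ref{sec:asymptotics}.

\begin{lemma}\label{lem:glob}
Every admissible group $N$ satisfies $\glob_n(N)\sim n^{\chi(N)}$.
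\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:pf_main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose closed paths at the base point of $\Sigma_\Lambda$ that represent generators of $\Lambda$. Let $T^0$ be the smallest subcomplex containing them, so that $\Gamma_{T^0}=\Lambda$. Filling $T^0$ shows that an algebraic extension $J$ of $\Lambda$ has $J^\circ=J$. The finiteness claim therefore follows from \eqref{eq:finite}.

We first construct the series. Let $s$ be at least the length of the chosen paths. The \emph{$s$-ball} at a point of a covering is the smallest subcomplex containing all paths of length at most $s$ from that point. Let $\mathcal{B}_s$ be the finite set of isomorphism types of $s$-balls at the base points of the coverings $\Sigma_S$, for arbitrary subgroups $S\ge\Lambda$. Every label of length at most $s$ can be read from the base point of $T\in\mathcal{B}_s$. Hence the image of an embedding of $T$ in a covering is the $s$-ball at a point fixed by $\Lambda$.

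Write $\Phi(J)$ for the expected number of fixed points of $\Lambda$ under a uniformly random homomorphism $J\to S_n$. Sorting fixed points by their balls and applying Theorem~\ref{thm:master} gives, for every f.g. $J\ge\Lambda$,
\begin{equation}\label{eq:Phi}
\Phi(J)=\sum_{\substack{T\in\mathcal{B}_s\\\Gamma_T\le J}}L_J(T)\approx\sum_{\Lambda\le N\le J}R_{\Lambda,N},\qquad\text{where}\quad R_{\Lambda,N}=\sum_{\substack{T\in\mathcal{B}_s\\\Gamma_T\le N}}C_N(T).
\end{equation}
The family $R_{\Lambda,N}$ is summable, so Lemma~\ref{lem:inversion} applies to the coefficients of each power of $n$. By its first part, $R_{\Lambda,N}$ depends only on the pair $\Lambda\le N$, and in particular not on $s$.

Suppose that $N$ is not algebraic over $\Lambda$, and let $N'\ge\Lambda$ be a proper free factor of it. Then $\Phi(N')=\Phi(N)$. If $J\le N$ is algebraic over $\Lambda$, then $J\cap N'$ is a free factor of $J$ by Kurosh's theorem, so $J\le N'$. The second part of Lemma~\ref{lem:inversion} gives $R_{\Lambda,N}=0$.

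It remains to find the leading term when $N$ is algebraic over $\Lambda$. The degree of $R_{\Lambda,N}$ is at most $\chi(N)$. Suppose that $C_N(T)$ has degree exactly $\chi(N)$ for some $T\in\mathcal{B}_s$, and take $Z\supseteq T$ from item~\ref{m:eq} of Theorem~\ref{thm:master}. The complex $T^0$ maps to $T$, so we can form its filling $Q=(T^0)_Z$. By Proposition~\ref{prop:filling}, $\pi_1Q$ maps isomorphically onto a free factor of $N$ containing $\Lambda$, and hence onto $N$. So $\chi(Q)=\chi(N)$, and $|Q|$ is bounded in terms of $T^0$ and $N$ alone.

Take $s$ larger than this bound. Every edge of $Q$ then lies on a path of length at most $s$ from the base point, and all such paths in $Z$ lie in $T$. Therefore $\Gamma_T=N$.

Let $B$ be the $s$-ball in $\Sigma_N$, and take $s$ so large that also $\Gamma_B=N$. A ball $T\subseteq\Sigma_S$ with $\Gamma_T=N$ has $S\ge N$, so there are based morphisms $T\to B$ and $B\to T$. Hence $T\cong B$. We conclude that $R_{\Lambda,N}$ and $C_N(B)$ have the same coefficient of $n^{\chi(N)}$. Item~\ref{m:sum} of Theorem~\ref{thm:master} with $J=N$ reads
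\begin{equation*}
\glob_n(N)=L_N(B)\approx C_N(B),
\end{equation*}
so this coefficient is 1 by Lemma~\ref{lem:glob}. Taking $J=\Gamma$ in \eqref{eq:Phi} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:second}]
Suppose that $\Lambda$ is not a free factor of a f.g. overgroup $J$. Then $J$ has a free factor that is a proper algebraic extension of $\Lambda$, and this factor has larger Euler characteristic unless it is $J$. Conversely, $\Lambda$ is not a free factor of a proper algebraic extension. So $\crit(\Lambda)$ is the set of proper algebraic extensions with the largest Euler characteristic, which is finite and non-empty. Theorem~\ref{thm:main} for the ambient group $\Lambda$ gives $\glob_n(\Lambda)\approx R_{\Lambda,\Lambda}$, and we subtract this from the expansion for $\Gamma$. Finally, $\glob_n(\mathbb{Z})=1$.
\end{proof}

\section{Background: representation theory of $S_n$}\label{sec:rep}

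We realise each irreducible representation $\lambda$ of $S_n$ by real orthogonal matrices $\lambda(\sigma)$. Transposing the Young diagram multiplies the character by the sign. For fixed $\mu$, the dimension of $\mu[n]$ is of order $n^{|\mu|}$.

By the branching rule, the restriction of $\lambda$ to $S_{n-a}$ has at most $n^a$ irreducible summands. Each is a diagram $\nu\subseteq\lambda$ with $n^{-a}d_\lambda\le d_\nu\le d_\lambda$, and each $\nu$ lies in at most $n^a$ diagrams of size $n$.

Given $b$, call a diagram \emph{long} if it has fewer than $b$ boxes outside its first row, \emph{tall} if its transpose is long, and \emph{thick} otherwise. We use the following two published estimates.

\begin{lemma}[{\cite[Proposition 2.5]{LS04}, \cite[Proposition 4.2]{Gam06}}]\label{lem:zeta}
For fixed $b\ge1$ and $s>0$, the sum of $d_\lambda^{-s}$ over thick $\lambda\vdash n$ is $O(n^{-sb})$.
\end{lemma}

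\begin{lemma}[{\cite[Theorem B(ii)]{MSP07}}]\label{lem:torsion}
Fix $m\ge1$ and $\varepsilon>0$. For large $n$ and every $\lambda\vdash n$, the mean of $|\chi_\lambda(x)|$ over the solutions of $x^m=1$ in $S_n$ is at most $d_\lambda^{1/m+\varepsilon}$.
\end{lemma}

The next fact is also known (compare \cite[Lemma 2.18]{LS04} and \cite[\S8]{Klu26}). A short proof is included in Section~\ref{ssec:pf_sign}.

\begin{lemma}\label{lem:sign}
For even $m$, the mean of $\sgn(x)$ over the solutions of $x^m=1$ in $S_n$ decays faster than every power of $n$.
\end{lemma}

Let $c_j$ be the number of $j$-cycles of $\sigma\in S_n$. For $n\ge2|\mu|$ we have $\chi_{\mu[n]}(\sigma)=q_\mu(\sigma)$, where the polynomials $q_\mu$ in the $c_j$ are defined by the identity of symmetric functions
\begin{equation}\label{eq:charpoly}
\sum_\mu q_\mu s_\mu=\prod_{j\ge1}e^{-p_j/j}(1+p_j)^{c_j};
\end{equation}
see \cite[I.7, Example 14]{Mac95}. Define the formal power series
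\begin{equation*}
\Delta_t(\sigma)=\sum_\mu t^{|\mu|}\,q_\mu(\mathrm{id})\,q_\mu(\sigma).
\end{equation*}
It is a graded version of $\sum_\lambda d_\lambda\chi_\lambda(\sigma)$, which equals $n!$ at the identity and vanishes elsewhere. It has the following closed form, proved in Section~\ref{ssec:pf_delta}.

\begin{lemma}\label{lem:delta}
We have
\begin{equation*}
\Delta_t(\sigma)=(1-t)^{n-1}\sum_{F,S}n^{\underline{\#F}}\left(\frac{t}{1-t}\right)^{\#F}\prod_{C\in S}\left(-t^{\#C}\right),
\end{equation*}
where $F$ is a set of fixed points of $\sigma$, and $S$ is a set of cycles of $\sigma$ disjoint from $F$. Cycles of length 1 are allowed in $S$.
\end{lemma}

\section{A formula for the number of embeddings}\label{sec:formula}

Let $T\to U$ be a based morphism with $U$ finite and connected. We build a random degree-$n$ covering $X$ of the 1-skeleton of $U$ from independent choices.

For a vertex $u$ of $U$ over $v$, choose a point of $u$, and let $G_u\le G_v$ be its stabiliser. Take a uniformly random action of $G_u$ on $[n]$, induce it to $G_v$, and number the fibres by means of coset representatives. At a cone vertex with $G_v=\langle x\rangle$ we use the representatives $1,x,x^2,\dots$. Then $x$ acts between consecutive fibres by the identity, except in one place, where it acts by a uniformly random solution $x_u$ of $x_u^{\#G_u}=1$. For each edge $\epsilon$ of $U$, join the fibres over its ends by a uniformly random $\sigma_\epsilon\in S_n$.

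Each face $\varphi$ of $U$ has a monodromy $\sigma_\varphi\in S_n$, which is a word in the $\sigma_\epsilon$ and $x_u$. Conditioning on $\sigma_\varphi=\mathrm{id}$ for all $\varphi$ gives the random covering of Section~\ref{ssec:emb}. In place of conditioning, we put
\begin{equation*}
\ZZ_U(T;t)=\E\Big[\emb(T)\prod_\varphi\Delta_t(\sigma_\varphi)\Big],\qquad\Psi_U(T;t)=\frac{\ZZ_U(T;t)}{\ZZ_U(\emptyset;t)},
\end{equation*}
where $\emb(\emptyset)=1$. We will see below that each coefficient of $t$ has an asymptotic expansion, and we regard both expressions as elements of $\K[[t]]$.

\begin{lemma}\label{lem:local}
We have $\Psi_U(T;t)=\Psi_{T_U}(T;t)$.
\end{lemma}
\begin{proof}
Suppose $\varphi$ has a free edge $\epsilon$ outside the image of $T$. Then $\sigma_\epsilon$ affects only the factor $\Delta_t(\sigma_\varphi)$, and makes $\sigma_\varphi$ uniform. By orthogonality of characters, this factor averages to 1. So the collapses in item~\ref{f:collapse} of Proposition~\ref{prop:filling} change neither the numerator nor the denominator. The remaining closed sheets are independent of $T_U$ and contribute the same factor to both.
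\end{proof}

\subsection{Finite groups}

The expected number of embeddings of a $G$-set of size $d$ in a random action of a finite group $G$ on $[n]$ is
\begin{equation*}
\ell_G(d)=n^{\underline{d}}\,\frac{h_{n-d}(G)}{h_n(G)}.
\end{equation*}
For the trivial group this is $n^{\underline{d}}$. We need to know how its expansion depends on $G$. Let $s_q(G)$ be the number of subgroups of order $q$. The next lemma is proved in Section~\ref{ssec:pf_finite}.

\begin{lemma}\label{lem:finitegroups}
There are rational numbers $\theta(k,i;q_1,\dots,q_r)$ such that, for every finite group $G$ and every $d\ge0$,
\begin{equation*}
\log\ell_G(d)\approx\frac{d}{\#G}\log n+\frac{1}{\#G}\sum\theta(k,i;q_1,\dots,q_r)\,d^k\,(\#G)^i\prod_{j=1}^rs_{q_j}(G)\cdot n^{-\kappa}.
\end{equation*}
The sum is over $k\ge1$, $i,r\ge0$ and $q_1,\dots,q_r\ge2$ for which
\begin{equation*}
\kappa=k-1+i+\sum_{j=1}^r\left(1-\frac{1}{q_j}\right)
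\end{equation*}
is positive.
\end{lemma}

\subsection{Diagrams}

Each relator defines a partial permutation of $Z_o$, by reading it wherever possible. A \emph{marked complex} is a finite complex $Z$ with a set of cycles of these partial permutations, called \emph{marks}. A cycle of length 1 that is a face for the same relator may not be marked. A morphism from a marked complex to $U$ is required to send each point of a mark to a face of $U$ with the corresponding relator. The \emph{activity} of $Z$ is
\begin{equation*}
a(Z)=\left(\frac{t}{1-t}\right)^{\#\{\text{faces of }Z\}}\prod_{\text{marks }C}\left(-t^{\#C}\right).
\end{equation*}

A \emph{bond} of $Z$ consists of a cell $c$ of $\Sigma$ and a tuple
\begin{equation*}
\beta=(z_1,\dots,z_k;\ g_1,\dots,g_i;\ H_1,\dots,H_r),
\end{equation*}
with $k\ge1$, elements $z_j\in Z_c$ and $g_j\in G_c$, and non-trivial subgroups $H_j\le G_c$. Its \emph{cost} $\kappa(\beta)$ is the number $\kappa$ of Lemma~\ref{lem:finitegroups} with $q_j=\#H_j$. We require the cost to be positive, so it is at least $\frac12$. The weight of the bond is
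\begin{equation*}
w(\beta)=\frac{(-1)^{\dim c}}{\#G_c}\,\theta(k,i;\#H_1,\dots,\#H_r)\,n^{-\kappa(\beta)}.
\end{equation*}
A morphism $p\colon Z\to U$ \emph{respects} $\beta$ if $p(z_1)=\dots=p(z_k)$ and this element is fixed by all the $g_j$ and $H_j$.

\begin{definition}
A \emph{diagram} on $T$ is a tuple $D=(Z_0,\dots,Z_m;\beta_1,\dots,\beta_l)$ with the following properties.
\begin{itemize}
\item Each $Z_j$ is a connected marked complex, chosen from fixed representatives of the isomorphism classes.
\item The complex $Z_0$ contains $T$, and is the union of $T$, its faces and the closed paths of its marks. Its isomorphisms are required to fix $T$.
\item Every other $Z_j$ is a non-empty union of faces and closed paths of marks.
\item The $\beta_j$ are bonds of $Z_0\sqcup\dots\sqcup Z_m$ that connect all its components.
\end{itemize}
Its Euler characteristic and weight are
\begin{equation*}
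\chi(D)=\sum_j\chi(Z_j)-\sum_j\kappa(\beta_j),\qquad w(D)=\frac{1}{m!\,l!}\prod_{j=0}^m\frac{a(Z_j)\,n^{\chi(Z_j)}}{\#\Aut Z_j}\prod_{j=1}^lw(\beta_j).
\end{equation*}
We say that $D$ \emph{maps to} $U$ if some based morphism $Z_0\sqcup\dots\sqcup Z_m\to U$ respects all its bonds. By connectedness there is at most one such morphism.
\end{definition}

The weight $w(D)$ is $n^{\chi(D)}$ times an element of $\mathbb{Q}[[t]]$, and it does not involve $U$. Only finitely many diagrams contribute to a given monomial $t^kn^\alpha$, because $k$ bounds the number and sizes of the $Z_j$, and then $\alpha$ bounds the total cost.

\begin{proposition}\label{prop:cluster}
The series $\Psi_U(T;t)$ is the sum of $w(D)$ over all diagrams on $T$ that map to $U$.
\end{proposition}
\begin{proof}
Expand each $\Delta_t(\sigma_\varphi)$ by Lemma~\ref{lem:delta}. An embedding of $T$, together with sets $F$ and $S$ for each $\varphi$, spans a marked complex $Z$ in $X$, with faces at the points of $F$ and marks at the cycles in $S$. Let $p\colon Z\to U$ be its projection. For a cell $u$ of $U$, let $d_u$ be the number of preimages in $Z$ of one element of $u$.

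In expectation, the vertices of $Z$ over a vertex $u$ have $\ell_{G_u}(d_u)$ embeddings. Given these, the edges over an edge $u$ are present with probability $1/n^{\underline{d_u}}$. A face $u$ contributes the factor $n^{\underline{d_u}}$ from Lemma~\ref{lem:delta}. Writing $F(U)$ for the number of faces of $U$, we obtain
\begin{equation}\label{eq:gas}
\ZZ_U(T;t)=(1-t)^{(n-1)F(U)}\sum_Z\frac{a(Z)}{\#\Aut Z}\sum_{p\colon Z\to U}\ \prod_u\ell_{G_u}(d_u)^{(-1)^{\dim u}}.
\end{equation}
Here $Z$ runs over the isomorphism classes of possibly disconnected marked complexes that are unions of $T$, faces and marks, and $p$ is based. Each coefficient of $t$ is a finite sum, so it has an asymptotic expansion.

Let $u$ lie over $c$. The number of bonds with parameters $(k,i;q_1,\dots,q_r)$ that are respected by $p$ and have $p(z_1)\in u$ is
\begin{equation*}
[G_c:G_u]\cdot d_u^k\,(\#G_u)^i\prod_js_{q_j}(G_u).
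\end{equation*}
Also $\sum_u(-1)^{\dim u}d_u/\#G_u=\chi(Z)$. So Lemma~\ref{lem:finitegroups} gives
\begin{equation*}
\prod_u\ell_{G_u}(d_u)^{(-1)^{\dim u}}\approx n^{\chi(Z)}\exp\Big(\sum_{\beta\text{ respected by }p}w(\beta)\Big).
\end{equation*}

Expand the exponential, and list the components of $Z$ as $Z_0\supseteq T$ and $Z_1,\dots,Z_m$ in any order. The sum in \eqref{eq:gas} becomes a sum of the weights $w(D)$ over tuples $D$ that need not be connected, each with a morphism to $U$ respecting its bonds. Suppose that $m'$ of $Z_1,\dots,Z_m$ and $l'$ of the bonds are connected to $Z_0$. Their positions can be chosen in $\binom{m}{m'}\binom{l}{l'}$ ways, which splits the factor $1/(m!\,l!)$. Hence the sum is the product of the sum over connected diagrams and the corresponding sum for $T=\emptyset$. Dividing by $\ZZ_U(\emptyset;t)$ leaves the former.
\end{proof}

\subsection{The group of a diagram}

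We turn a diagram $D$ into a connected graph of groups with faces. For each bond, add arcs from $z_1$ to $z_2,\dots,z_k$, and attach $i$ loops and the groups $H_1,\dots,H_r$ at $z_1$. If the $z_j$ are edges or faces, use their initial points. Marks are ignored.

The group $\pi_1D$ is the free product of the $\pi_1Z_j$, the groups $H_j$ of all bonds, and a free group. The definition of the cost gives $\chi(\pi_1D)=\chi(D)$. Send the arcs to constant paths in $\Sigma$, the loops to the elements $g_j$, and each $H_j$ to itself. This defines a homomorphism $\pi_1D\to\Gamma$, whose image we call $\Gamma_D$. A morphism to $\Sigma_J$ respecting the bonds is a lift of this map, so
\begin{equation}\label{eq:lift}
D\text{ maps to }\Sigma_J\quad\Longleftrightarrow\quad\Gamma_D\le J.
\end{equation}

The following lemma is proved in Section~\ref{ssec:pf_l2}. By Lemma~\ref{lem:structure} it applies to the map $\pi_1D\to\Gamma_D$.

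\begin{lemma}\label{lem:l2}
Let $A=A_1*\dots*A_s*F_r$, with each $A_j$ admissible and $F_r$ free of rank $r$. Let $\psi\colon A\to N$ be a surjection onto an admissible group that is injective on each $A_j$. Then $\chi(A)\le\chi(N)$, and equality holds only if $\psi$ is an isomorphism.
\end{lemma}

\section{Asymptotics}\label{sec:asymptotics}

\subsection{Setting $t=1$}

\begin{proposition}\label{prop:t1}
Let $U$ be finite and connected. The coefficients of the powers of $t$ in $\Psi_U(T;t)$ form a summable family, and their sum satisfies $L_U(T)\approx\Psi_U(T;1)$.
\end{proposition}
\begin{proof}
For a tuple $\vec\lambda$ of partitions of $n$, one for each face of $U$, put
\begin{equation*}
I_T(\vec\lambda)=\E\Big[\emb(T)\prod_\varphi d_{\lambda_\varphi}\chi_{\lambda_\varphi}(\sigma_\varphi)\Big].
\end{equation*}
Then $L_U(T)=\sum I_T(\vec\lambda)/\sum I_\emptyset(\vec\lambda)$. We treat $T=\emptyset$ together with the general case. Throughout, $n$ is large, and $C\ge0$ and $c>0$ denote varying constants that depend only on $T$ and $U$. When $T=\emptyset$ we can take $C=0$ in every step.

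\smallskip
\emph{Step 1: edges.} Let $a=|T|$. The variable $\emb(T)$ is a sum of at most $n^a$ indicators, one for each numbering of the points of $T$. Condition on one of these events. All our random choices remain independent. Each $\sigma_\epsilon$ is prescribed on at most $a$ points and is otherwise uniform. Each $x_u$ is prescribed on an invariant set of at most $a$ points and is a uniform solution on the complement.

Let the two sides of $\epsilon$ carry the representations $\lambda$ and $\lambda'$, an uncovered side carrying the trivial one. The mean of $\lambda(\sigma_\epsilon)\otimes\lambda'(\sigma_\epsilon)$ is an orthogonal map composed with the projection onto the invariants of a point stabiliser $S_{n-a'}$, where $a'\le a$. By Schur's lemma, these invariants have an orthonormal basis of vectors $d_\nu^{-1/2}A$, where $A$ is a partial isometry between copies of some $\nu\vdash n-a'$ in $\lambda$ and in $\lambda'$. Therefore
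\begin{equation}\label{eq:edge}
\E\left[\lambda(\sigma_\epsilon)_{ij}\,\lambda'(\sigma_\epsilon)_{i'j'}\right]=\sum_\alpha d_{\nu_\alpha}^{-1}(A_\alpha)_{ii'}(B_\alpha)_{jj'},
\end{equation}
with at most $n^{2a}$ terms, $\nu_\alpha\subseteq\lambda\cap\lambda'$, and $\|A_\alpha\|,\|B_\alpha\|\le1$. Since $\lambda(\sigma^{-1})$ is the transpose of $\lambda(\sigma)$, this formula applies whichever way the faces traverse $\epsilon$.

So in a non-zero term, the diagrams on adjacent faces differ by at most $a$ boxes. On a sheet with a free edge, every diagram has at most $C$ boxes outside its first row. On each closed sheet $P$, choose a reference face and call its diagram $\lambda_P$. The other diagrams on $P$ differ from $\lambda_P$ by at most $C$ boxes, and their dimensions are within a factor $n^C$ of $d_{\lambda_P}$. Given all the $\lambda_P$, at most $n^C$ tuples contribute.

\smallskip
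\emph{Step 2: closed sheets.} The variables of a closed sheet $P$ occur in no other face, so $P$ contributes a separate factor to the conditional expectation. Put $d=d_{\lambda_P}$.

For a cone vertex $u$ of $P$, the permutation $x_u$ occurs exactly once, so we may replace its matrix by the mean. The mean of its unprescribed part is central in the group algebra of the symmetric group on the complement. By Lemma~\ref{lem:torsion} and the branching rule, the mean matrix has norm at most $n^Cd^{1/\#G_u-1+\varepsilon}$.

Now write out the characters in matrix entries, and apply \eqref{eq:edge} at every edge of $P$. The matrix $A_\alpha$ joins the indices at one end of the edge and $B_\alpha$ joins those at the other. The link of each vertex of $P$ is a circle. So each of the at most $n^C$ resulting terms is a product of one factor $d_\nu^{-1}\le n^Cd^{-1}$ per edge and one trace per vertex. The trace is that of a product of contractions and, at a cone vertex, of the mean matrix above. It is therefore at most $n^Cd^{1/\#G_u+\varepsilon}$ in absolute value. Each face supplies a further factor $d_{\lambda_\varphi}\le n^Cd$.

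The exponents of $d$ add up to $\chi(P)<0$, plus a multiple of $\varepsilon$. We take $\varepsilon$ small. The sheets with free edges contribute at most $n^C$, so
\begin{equation}\label{eq:bound}
|I_T(\vec\lambda)|\le n^C\prod_{P\text{ closed}}d_{\lambda_P}^{-c}.
\end{equation}

\smallskip
\emph{Step 3: coefficients of $t$.} Let $\ZZ_k$ be the coefficient of $t^k$ in $\ZZ_U(T;t)$. It is the sum of $I_T(\vec\lambda)$ over the tuples $\lambda_\varphi=\mu_\varphi[n]$ with $\sum_\varphi|\mu_\varphi|=k$. By Step 1, a non-zero term with $k>C$ has a reference diagram with at least $ck-C$ boxes outside its first row. By \eqref{eq:bound}, each term is $O(n^{C-ck})$, so
\begin{equation*}
\deg\ZZ_k\le C-ck.
\end{equation*}
For $T=\emptyset$ we have $\ZZ_0=1$ and $\deg\ZZ_k\le-ck$, and the inverse series obeys the same bound. Hence the coefficients of $\Psi_U(T;t)$ are summable, and
\begin{equation*}
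\Psi_U(T;1)=\ZZ_U(T;1)/\ZZ_U(\emptyset;1).
\end{equation*}

\smallskip
\emph{Step 4: the full sum.} Fix $b$. By \eqref{eq:bound} and Lemma~\ref{lem:zeta}, the tuples with a thick reference diagram contribute $O(n^{C-cb})$. By Step 3, the tuples whose reference diagrams are all long contribute $\sum_{k<b}\ZZ_k+O(n^{C-cb})$.

The other tuples arise from long ones by transposing all diagrams on some of the closed sheets. Each edge of such a sheet $P$ occurs twice, so transposing on $P$ multiplies the integrand by $\prod_u\sgn(x_u)$, where $u$ runs over the cone vertices of $P$. If all the groups $G_u$ on $P$ have odd order, this product is 1.

Suppose instead that a transposed sheet has a vertex $u$ with $\#G_u$ even. Apart from the signs, the integrand is $\emb(T)$ times a fixed polynomial in $n$ and the cycle counts of the $\sigma_\varphi$. It is thus a combination of polynomially many indicators, with polynomially bounded coefficients, of events that prescribe boundedly many values of the $\sigma_\epsilon$ and boundedly many orbits at the vertices. Conditionally on such an event, $x_u$ is independent of the other variables, and Lemma~\ref{lem:sign} applies to its unprescribed part. So these terms decay faster than every power of $n$.

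Let $p$ be the number of closed sheets on which all $G_u$ have odd order. Since $b$ was arbitrary, we have shown that
\begin{equation}\label{eq:fullsum}
\sum_{\vec\lambda}I_T(\vec\lambda)\approx2^p\,\ZZ_U(T;1).
\end{equation}
Dividing by the same statement for $T=\emptyset$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glob}]
We may take $\Gamma=N$. Let $\Sigma$ have $l$ loops and $F$ faces. By \eqref{eq:fullsum} with $U=\Sigma$ and $T=\emptyset$,
\begin{equation*}
h_n(\Gamma)=(2^p+o(1))\,(n!)^{l-F}\prod_{v\ne o}h_n(G_v).
\end{equation*}
Lemma~\ref{lem:finitegroups} gives $h_{n-1}(G)/h_n(G)\sim n^{1/\#G-1}$, and the exponents in $\glob_n(\Gamma)$ add up to $\chi(\Sigma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:master}}\label{ssec:pf_master}

\begin{proof}
For f.g. $N\ge\Gamma_T$ define
\begin{equation*}
C_N(T;t)=\sum_{D\,:\,\Gamma_D=N}w(D)\in\K[[t]].
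\end{equation*}
A given monomial $t^kn^\alpha$ occurs for only finitely many $N$. By Lemma~\ref{lem:l2}, it occurs only when $\alpha\le\chi(N)$.

We claim that for every f.g. $J\ge\Gamma_T$,
\begin{equation}\label{eq:natural}
\sum_{N\le J}C_N(T;t)=\Psi_{T_J}(T;t).
\end{equation}
Fix a monomial. By \eqref{eq:lift}, the finitely many diagrams contributing to it on the left are those contributing diagrams that map to $\Sigma_J$. Choose a finite connected $U\subseteq\Sigma_J$ that contains $T_J$ and to which they all map. By Proposition~\ref{prop:cluster}, the coefficient on the left is the coefficient in $\Psi_U(T;t)$. Item~\ref{f:funct} of Proposition~\ref{prop:filling}, applied to $T_J\to U\to\Sigma_J$, gives $T_U=T_J$. Lemma~\ref{lem:local} now proves \eqref{eq:natural}.

Next we restrict the subgroups that occur. The complex $T_N$ maps to $\Sigma_{N^\circ}$, which maps to $\Sigma_N$. By item~\ref{f:funct} again, there are based morphisms in both directions between $T_N$ and $T_{N^\circ}$, so they are isomorphic. Thus \eqref{eq:natural} takes the same value at $N$ and at $N^\circ$. The same item shows that $J\le N$ implies $J^\circ\le N^\circ$. Apply Lemma~\ref{lem:inversion} to each monomial, with $\mathcal{S}=\{N\mid N^\circ=N\}$ and $N'=N^\circ$. We get
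\begin{equation*}
C_N(T;t)=0\qquad\text{unless}\qquad N^\circ=N.
\end{equation*}

Fix $K$. Monomials with $\alpha\ge-K$ can now occur only for $N$ in the finite set \eqref{eq:finite}. For each $J$ in this set, Proposition~\ref{prop:t1} shows that they occur in \eqref{eq:natural} for only finitely many $k$. By induction over the set, ordered by inclusion, the same holds for each $C_N(T;t)$. So we may put $C_N(T)=C_N(T;1)$, and these series form a summable family satisfying item~\ref{m:deg}.

Since $\pi_1T_J$ is a free factor of $J$, we have $L_J(T)=L_{T_J}(T)$. Item~\ref{m:sum} follows from Proposition~\ref{prop:t1} and \eqref{eq:natural}.

Finally, if $C_N(T)$ has degree $\chi(N)$, then some diagram has $\Gamma_D=N$ and $\chi(D)=\chi(N)$. By Lemma~\ref{lem:l2}, the map $\pi_1D\to N$ is an isomorphism. As $\pi_1Z_0$ is a free factor of $\pi_1D$, item~\ref{m:eq} holds with $Z=Z_0$.
\end{proof}

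\section{Fillings}\label{sec:filling}

Given $T\to U$, call a cell of $U$ \emph{old} if it lies in the image of $T$, and \emph{new} otherwise. A \emph{region} is a class of faces under the equivalence relation generated by sharing a new edge. A region is \emph{enclosed} if it is finite, has no free new edge, and traverses at least one old edge. Let $T_U$ be the union of the image of $T$ and the enclosed regions, with their edges and vertices. It is connected, and it is finite because each old edge borders at most two regions. Note that a region with no free edge and no old edge is a closed sheet.

\begin{proof}[Proof of Proposition~\ref{prop:filling}]
\emph{Item~\ref{f:funct}.} Let $p\colon U\to U'$ be a based morphism and $R$ an enclosed region of $U$. A new edge of $p(R)$ is the image of a new edge of $R$, so both its sides are covered by $p(R)$. Hence $p(R)$ is a finite union of regions without free new edges. It lies in a single sheet, which contains an old edge, so each of these regions traverses an old edge and is enclosed. The equality $T_{T_U}=T_U$ holds because the enclosed regions of $U$ are enclosed in $T_U$.

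\emph{Item~\ref{f:collapse}.} Collapse along free new edges for as long as possible. This never affects an enclosed region. The faces that remain form a union of regions without free new edges. Each of them is enclosed, or is a closed sheet with no edge in $T_U$. Such a sheet contains every edge at each of its cone vertices. Since $T_U$ is connected and contains a point of $U_o$, it contains none of these vertices. So the collapsed complex is obtained from $T_U$ by attaching closed sheets at points, together with further vertices and edges. Hence $\pi_1T_U$ is a free factor.

\emph{Item~\ref{f:cover}.} If $U\subseteq\Sigma_J$ is finite, connected and contains $T_J$, then $T_U=T_J$ by item~\ref{f:funct}. So $\pi_1T_J$ is a free factor of $\pi_1U$. The direct limit of the groups $\pi_1U$ is $J$, and therefore $\pi_1T_J\to J$ is injective.

Now choose such a $U$ with $\pi_1U\to J$ surjective, and let $T'$ be its 1-skeleton. The filling $T'_J$ contains $U$, because a face with only old edges is an enclosed region. By the previous paragraph applied to $T'$, the surjection $\pi_1T'_J\to J$ is an isomorphism. Since $\pi_1T_J$ is a free factor of $\pi_1T'_J$, the claim follows.

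\emph{Item~\ref{f:size}.} Put $Z=T_U$. Each new edge of $Z$ has both sides covered. Each new vertex lies on a face, and all edges at it are new, so all its corners for the relator of that face are covered.

Let $c$ be an edge or a cone vertex in the factor with face $f$. Send a new element of $Z_c$ to the face covering a fixed side or corner of it. This is injective, so $\#Z_c\le\#Z_f+|T|$. In the same way $\#Z_o\le|T|+\sum_f\#Z_f$. For an edge $c$ we also have $\#Z_c\ge\#Z_f$. Cells outside the NEC factors have no new elements. Writing $\chi_f<0$ for the Euler characteristic of the factor with face $f$, we obtain
\begin{equation*}
\chi(Z)\le C|T|+\sum_f\chi_f\cdot\#Z_f,\qquad|Z|\le C\Big(|T|+\sum_f\#Z_f\Big).
\end{equation*}
The first inequality bounds the number of faces, and the second then bounds $|Z|$.
\end{proof}

\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{Lemma~\ref{lem:l2}}\label{ssec:pf_l2}

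We use the von Neumann dimension of spaces of cocycles; see \cite[Chapters 1 and 6]{Luc02} and \cite{PT11}. An admissible group $G$ has vanishing $L^2$-Betti numbers above degree 1, so $\chi(G)=b_0^{(2)}-b_1^{(2)}$. Hence
\begin{equation*}
\dim_GZ^1(G;\ell^2G)=b_1^{(2)}+1-b_0^{(2)}=1-\chi(G).
\end{equation*}
The space $Z^1$ is the kernel of a matrix over the group ring, and the dimension of a kernel is preserved by induction to a larger group. Since $\psi$ is injective on $A_j$, it follows that $\dim_NZ^1(A_j;\ell^2N)=1-\chi(A_j)$. Cocycles on a free product are chosen independently on the factors, so
\begin{equation*}
\dim_NZ^1(A;\ell^2N)=r+\sum_j(1-\chi(A_j))=1-\chi(A).
\end{equation*}
The cocycles vanishing on $H=\ker\psi$ form a closed invariant subspace isomorphic to $Z^1(N;\ell^2N)$, which has dimension $1-\chi(N)$. This proves the inequality. A proper closed invariant subspace has strictly smaller dimension, so it remains to find a cocycle that does not vanish on $H$ when $H\ne1$.

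Let $\mathcal{T}$ be the Bass--Serre tree of the decomposition of $A$, with a base vertex $x$. The group $H$ acts freely on $\mathcal{T}$, and $N$ acts freely on the edges of the graph $H\backslash\mathcal{T}$ with finitely many orbits. Send $g\in A$ to the 1-chain in $H\backslash\mathcal{T}$ traced by the path from $x$ to $gx$. This is a cocycle with values in a finite sum of copies of $\mathbb{C}[N]\subseteq\ell^2N$. Its restriction to $H=\pi_1(H\backslash\mathcal{T})$ is the map onto integral first homology, which is non-zero. One of its coordinates is the required cocycle.\qed

\subsection{Lemma~\ref{lem:finitegroups}}\label{ssec:pf_finite}

Put $\hbar=\#G$, and let $\partial$ denote formal differentiation in $n$. By \cite[Theorem 6]{Mul97}, $\ell_G(1)$ has an asymptotic expansion in powers of $n^{-1/\hbar}$ with leading term $n^{1/\hbar}$. The operator $(1-e^{-\partial})/\partial=1-\partial/2+\cdots$ is invertible. So there is a series $w$ of negative degree with
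\begin{equation*}
\log\ell_G(1)\approx\frac{1-e^{-\partial}}{\hbar\,\partial}(\log n+w).
\end{equation*}
The function $\ell_G(d)$ is the product of the values of $\ell_G(1)$ at $n,n-1,\dots,n-d+1$. Summing the shifts $e^{-j\partial}$ for $0\le j<d$, and putting $s=d/\hbar$, we get
\begin{equation}\label{eq:Es}
\log\ell_G(d)\approx s\log n+E_s,\qquad E_s=sw+\sum_{k\ge2}\frac{s^k}{k!}(-\hbar\partial)^{k-1}(\log n+w).
\end{equation}

The expected number of points with stabiliser exactly $H$ is $\ell_G([G:H])$. Hence $n=\sum_{H\le G}\ell_G([G:H])$. In terms of $x=\hbar/n$ and $y_q=s_q(G)\,n^{1/q-1}$, this identity reads
\begin{equation}\label{eq:fixedpoint}
E_1=\log\Big(1-\sum_{q\ge2}y_q\,e^{E_{1/q}}\Big).
\end{equation}
Isolate the term $w$ of $E_1$. Then \eqref{eq:fixedpoint} takes the form $w=\mathcal{F}(w)$, where $\mathcal{F}$ lowers the degree of the difference of two series of negative degree by at least $\frac12$. So $w$ is the limit of the iterates of $\mathcal{F}$ starting from 0.

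The derivation $\hbar\partial$ acts by
\begin{equation*}
\log n\mapsto x,\qquad x\mapsto-x^2,\qquad y_q\mapsto-\left(1-\tfrac1q\right)xy_q,
\end{equation*}
and these rules do not involve $G$. Therefore $w$ is a power series in $x$ and the $y_q$, without constant term, whose coefficients are rational and independent of $G$. By \eqref{eq:Es}, the coefficient of $s^k$ in $E_s$ is $x^{k-1}$ times a power series with rational coefficients independent of $G$. Finally,
\begin{equation*}
s^kx^{k-1+i}y_{q_1}\cdots y_{q_r}=\frac{1}{\hbar}\,d^k\hbar^i\prod_js_{q_j}(G)\cdot n^{-\kappa},
\end{equation*}
which is the form claimed.\qed

\subsection{Lemma~\ref{lem:delta}}\label{ssec:pf_delta}

The Schur functions are orthonormal for the Hall inner product. So $\Delta_t(\sigma)$ is the inner product of \eqref{eq:charpoly} for $\sigma$ with \eqref{eq:charpoly} for the identity, after replacing $p_j$ by $t^jp_j$ in the latter. This inner product factors over $j$, with $\langle p_j^a,p_j^a\rangle=j^aa!$.

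For $j\ge2$, pairing with $e^{-t^jp_j/j}$ is evaluation at $p_j=-t^j$, and gives the factor $e^{t^j/j}(1-t^j)^{c_j}$. For $j=1$, multiplication by $e^{\alpha p_1}$ is adjoint to the shift $p_1\mapsto p_1+\alpha$, so
\begin{align*}
\left\langle e^{-tp_1}(1+tp_1)^n,\ e^{-p_1}(1+p_1)^{c_1}\right\rangle&=e^t\left\langle(1-t+tp_1)^n,\ (1-t+p_1)^{c_1}\right\rangle\\
&=e^t\sum_in^{\underline{i}}\binom{c_1}{i}t^i(1-t)^{n+c_1-2i}.
\end{align*}
Since $\prod_je^{t^j/j}=(1-t)^{-1}$, we obtain
\begin{equation*}
\Delta_t(\sigma)=(1-t)^{n-1}\sum_i\binom{c_1}{i}n^{\underline{i}}\left(\frac{t}{1-t}\right)^i(1-t)^{c_1-i}\prod_{j\ge2}(1-t^j)^{c_j}.
\end{equation*}
The binomial coefficient chooses $F$, and expanding the last two factors chooses $S$.\qed

\subsection{Lemma~\ref{lem:sign}}\label{ssec:pf_sign}

Let $P(z)=\sum_{d\mid m}z^d/d$. The exponential generating functions of the solutions of $x^m=1$, counted without and with signs, are $e^{P(z)}$ and $e^{-P(-z)}$. Choose $r\sim n^{1/m}$ with $rP'(r)=n$. By Hayman's formula \cite{Hay56}, the coefficient of $z^n$ in $e^{P(z)}$ is asymptotic to $e^{P(r)}r^{-n}/\sqrt{2\pi mn}$. For $z=re^{i\vartheta}$ and even $m$ we have
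\begin{equation*}
P(r)+\operatorname{Re}P(-z)\ge r(1-\cos\vartheta)+\frac{r^m}{m}(1+\cos m\vartheta)\ge cr,
\end{equation*}
because the two brackets have no common zero. By Cauchy's estimate, the mean sign is $O(\sqrt{n}\,e^{-cr})$.\qed

\subsection{Proposition~\ref{prop:mirror}}\label{ssec:pf_mirror}

By Frobenius's formula and Lemma~\ref{lem:zeta}, the number of ways to write $\tau\in S_n$ as a product of two commutators is
\begin{equation*}
(n!)^3\sum_\lambda\frac{\chi_\lambda(\tau)}{d_\lambda^3}=(n!)^3\left(1+\sgn(\tau)+O(n^{-2})\right),
\end{equation*}
uniformly in $\tau$. Fix $0\le j\le n/2$. There are exactly $n!$ commuting pairs $(\sigma,\tau)$ in which $\sigma$ is a product of $j$ disjoint transpositions, by the orbit--stabiliser theorem. For $n\ge2$ the centraliser of $\sigma$ contains a transposition, so $\sgn(\tau)$ sums to zero over these pairs. Hence the number of homomorphisms with $\#\fix_c(\phi)=n-2j$ is $(n!)^4(1+O(n^{-2}))$, uniformly in $j$. This gives the limit law.

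Only finite subgroups have positive Euler characteristic, so $\chi_{\max}(\langle c\rangle)=\frac12$ and $\mog(\langle c\rangle)=\{\langle c\rangle\}$. The prediction of \eqref{eq:leading} is therefore $n^{1/2}$.\qed

\end{document}
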